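\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}
\newcommand{\jtimes}{\mathbin{\widetilde{\star}}}
\newcommand{\wT}{{}^{w}T}
\newcommand{\phiT}{{}^{\Phi}T}

\title{Ordered products of fibered corners by merging scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kottke and Rochon showed that an iterated blow-up of the product of two manifolds with fibered corners, the ordered product, again has fibered corners, is a categorical product, and is compatible with wedge and quasi-fibered boundary metrics.
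We give a short elementary proof, valid for arbitrary interior fibrations.
Boundary defining functions are replaced by their cumulative products, and a chart on the ordered product is then obtained by merging two sorted lists.
The fibrations and the metrics can be read off from the merged list.
We also show that the equivalence relation on defining functions in the original formulation must be coarsened for the universal property to hold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Resolutions of stratified spaces \cite{AM,ALMP,DLR} and compactifications of quasi-fibered boundary (QFB) manifolds \cite{CDR} are \emph{manifolds with fibered corners}: their boundary hypersurfaces are fiber bundles, and the bundles are nested wherever two hypersurfaces meet.
The underlying Riemannian spaces can be multiplied, but the nesting is usually lost in the cartesian product of the manifolds with corners.
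Kottke and Rochon \cite{KR} found the blow-up that restores it.
This article gives a simpler proof of their main theorem.

\medskip
To state it, let $\M(X)=\M_1(X)\cup\{X\}$ be the set of \emph{principal faces} of $X$, that is, the boundary hypersurfaces and $X$ itself.
Each $G\in\M(X)$ has a fibration $\phi_G:G\to B_G$ with fiber $F_G$, and the nesting is recorded by a partial order on $\M(X)$ (Definition~\ref{D:fc}).
We call a hypersurface \emph{lower} if $G<X$ and \emph{upper} if $G>X$; these are the two \emph{sides} of $X$.
The space is \emph{interior maximal} if $\phi_X$ is the identity, so that all hypersurfaces are lower, and \emph{interior minimal} if $B_X$ is a point, so that all are upper.
The \emph{ordered product} is
\begin{equation}\label{E:def}
X\ttimes Y=\bigl[X\times Y;\ \{G\times H: G\in\M_1(X),\ H\in\M_1(Y)\text{ on the same side}\}\bigr],
\end{equation}
where the lower pairs are blown up in increasing product order and the upper pairs in decreasing product order.

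\begin{thm*}[Kottke--Rochon; Theorems \ref{T:ord}, \ref{T:fib}, \ref{T:cat} and \ref{T:metric} below]
Let $X$ and $Y$ be compact manifolds with fibered corners.
\begin{enumerate}
\item The space $X\ttimes Y$ is independent of the choice of order in \eqref{E:def} and has fibered corners.
Its principal faces are the lifts of the $G\times H$ with $(G,H)\in\M(X)\times\M(Y)$ comparable to $(X,Y)$.
They carry the product order, and incomparable faces are disjoint.
\item The fibration of the face $E=(G,H)$ has the following base and fiber, where $\jtimes$ is the join \eqref{E:join}:
\begin{equation}\label{E:table}
\begin{array}{l|cc}
 & B_E & F_E\\ \hline
\rule{0pt}{2.8ex}G,H\text{ both lower} & B_G\ttimes B_H & F_G\jtimes F_H\\
G,H\text{ both upper} & B_G\jtimes B_H & F_G\ttimes F_H\\
G=X\text{ or }H=Y & B_G\ttimes B_H & F_G\ttimes F_H
\end{array}
\end{equation}
\item In particular, if $X$ and $Y$ are interior maximal then so is $X\ttimes Y$, and $(G,Y)$ fibers over $B_G\ttimes Y$ with fiber $F_G$.
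If they are interior minimal then so is $X\ttimes Y$, and $(G,Y)$ fibers over $B_G$ with fiber $F_G\ttimes Y$.
The faces $(X,H)$ are symmetric.
\item With its two projections, $X\ttimes Y$ is the product of $X$ and $Y$ in the category of Definition~\ref{D:cat}.
Hence $\ttimes$ is canonically associative and commutative.
\item The sum of wedge metrics on interior maximal $X$ and $Y$ is a wedge metric on $X\ttimes Y$.
The sum of QFB metrics on interior minimal $X$ and $Y$ is a QFB metric on $X\ttimes Y$.
\end{enumerate}
\end{thm*}

\noindent Two remarks on the statement:
\begin{itemize}
\item In \eqref{E:table}, a hypersurface of $B_G$ or $F_G$ counts as lower or upper according to the hypersurface of $X$ from which it comes.
For interior maximal and minimal spaces the joins are therefore the maximal and minimal joins of \cite{KR}, respectively.
\item Part (d) contains a necessary correction.
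Morphisms are simple, b-normal, interior b-maps which respect the order and the fibrations and satisfy a condition on defining functions.
For interior maximal spaces that condition is vacuous, and (d) is exactly the assertion of \cite{KR}.
In the other cases \cite{KR} fixes an equivalence class of defining functions for each hypersurface separately, and with that definition the universal property is false (Example~\ref{X:counter}).
We keep only the class of the \emph{product} of the upper defining functions, which for interior minimal spaces is the datum that specifies a QFB structure \cite[Lemma~1.16]{CDR}, \cite[Lemma~1.1]{KRq}.
Appendix~\ref{S:bdf} shows that the morphisms of \cite{KR} remain morphisms and that the fibrations on the product are unchanged.
\end{itemize}

The proof in \cite{KR} identifies $X\ttimes Y$ through the theory of generalized blow-up \cite{KM}.
It then studies the boundary faces by means of normal models and compressed projections, obtains coordinates from systems of tubular neighborhoods, and treats each class of metrics by induction on depth.
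We use none of these tools.
Instead we work with \emph{scales}, the cumulative products $r_i=x_1\cdots x_i$ of defining functions.
Each blow-up in \eqref{E:def} makes exactly one more quotient of a scale of $X$ by a scale of $Y$ smooth.
This gives the universal property, and the universal property gives charts, in which the two lists of scales are merged.
A fibration cuts such a list in two, and cutting commutes with merging.
Finally, wedge and QFB coframes have one group of terms for each scale, so merging simply takes the union of two coframes.

Several ingredients have precedents.
Cumulative products occur in the compressed projections of \cite{KR}, and merged charts appear in the coordinate computations of \cite[\S5.1, \S7]{KR}.
Our shuffles correspond to the maximal chains used there, and to the classical shuffle decomposition of a product of simplices \cite{EM}.
The function $v$ in Theorem~\ref{T:cat} is taken from \cite[\S6.1]{KR}.
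Characterizing a blow-up by the quotients it makes regular is standard in algebraic geometry; see \cite{Go} for codimension two centers, and compare the graph blow-up of \cite{AMN}.
What is new here is the use of scales to carry the whole argument, beginning with the induction in Theorem~\ref{T:ord}.

\smallskip
The article is arranged as follows.
The three elementary facts we need are recalled in \S\ref{S:bkg}.
The blow-up and its charts depend only on the order and are treated in \S\ref{S:ord}.
Parts (a)--(d) are completed in \S\ref{S:fc}, and (e) is proved in \S\ref{S:geom}.
Appendix~\ref{S:charts} constructs adapted coordinates, and Appendix~\ref{S:bdf} compares our category with that of \cite{KR}.

\section{Background}\label{S:bkg}

Manifolds with corners have finitely many boundary hypersurfaces, which are embedded and may be disconnected.
We write $\rho_G$ for a defining function of $G$ and $X^\circ$ for the interior.
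We write $a\doteq b$ if $a/b$ extends to a smooth positive function.
A \emph{monomial} is a product of defining functions, and a \emph{b-map} (always interior) is a smooth map pulling each defining function back to a function $\doteq$ a monomial.
Since interiors are dense, identities between smooth maps need only be checked there, and local smooth extensions of a map given on the interior always glue.

A positive function on $X^\circ$ is \emph{regular} if it extends to a smooth map $X\to[0,\infty]$.
If $\alpha$ and $\alpha'$ are monomials with no common factor, then a function $\doteq\alpha/\alpha'$ is regular if and only if $\alpha$ and $\alpha'$ have no common zero.

\begin{itemize}
\item[(F1)] \emph{Blow-up of a corner.}
If $\rho,\rho'$ define distinct hypersurfaces $E,E'$ of $Z$, then
\[
[Z;E\cap E']=\{(z,s)\in Z\times[0,1]:(1-s)\rho(z)=s\rho'(z)\}.
\]
The front face and the lifts of $E$ and $E'$ are defined by $\rho+\rho'$, $s$ and $1-s$, and the remaining defining functions are pulled back from $Z$.
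As $s=\rho/(\rho+\rho')$, a b-map $h:W\to Z$ lifts to a b-map into the blow-up if and only if $h^*(\rho/\rho')$ is regular.
\item[(F2)] \emph{Ehresmann's lemma.}
A surjection of compact manifolds with corners which is locally a coordinate projection is a fiber bundle.
(Patch the coordinate lifts of vector fields on the base by a partition of unity, and use their flows.)
\item[(F3)] \emph{Descent.}
A smooth map on the total space of a fiber bundle, whose restriction to the interior is constant on fibers, is constant on all fibers and descends smoothly to the base.
This is immediate in a local trivialization.
\end{itemize}
Fiber bundles are always understood to be surjective.

\section{Ordered corners}\label{S:ord}

\begin{defn}[\cite{KR}]\label{D:ord}
A \emph{manifold with ordered corners} is a manifold with corners $X$ and a partial order on $\M(X)$ under which intersecting faces are comparable.
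An \emph{ordered morphism} $f:W\to X$ is a b-map for which there is an order preserving map $f_\sharp:\M(W)\to\M(X)$ with $f_\sharp W=X$ and
\[
f^*\rho_G\doteq\prod_{f_\sharp E=G}\rho_E,\qquad G\in\M_1(X).
\]
In other words, $f$ is simple, b-normal and ordered.
It maps $E^\circ$ into $(f_\sharp E)^\circ$.
\end{defn}

To treat both sides at once, write $G'\succeq G$, and say that $G'$ lies \emph{outside} $G$, if $G'\le G\le X$ or $G'\ge G\ge X$.
A lower (upper) \emph{scale} is a function $\doteq\prod_{G\in S}\rho_G$, where $S$ is a set of lower (upper) hypersurfaces containing everything outside each of its members.
The basic examples are
\[
r_G=\prod_{G'\succeq G}\rho_{G'},\qquad G\in\M_1(X).
\]

\begin{lem}\label{L:scale}
The quotient of two scales on the same side is regular, and ordered morphisms pull scales back to scales on the same side.
\end{lem}
\begin{proof}
Let $S,S'$ be the sets defining the scales.
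If $G\in S\setminus S'$ met $G'\in S'\setminus S$, the two would be comparable, and the outer one would belong to both sets.
This proves the first claim.
The second holds because $f_\sharp$ preserves $\succeq$.
\end{proof}

\subsection{Products}\label{S:ordprod}
Let $X$ and $Y$ have ordered corners.
A \emph{label} is a pair $(G,H)\in\M(X)\times\M(Y)$ comparable to $(X,Y)$.
It is a (lower or upper) \emph{corner} if $G\ne X$ and $H\ne Y$.
Both $\le$ and $\succeq$ apply to labels componentwise.
In \eqref{E:def} we allow any order in which each corner comes after all other corners outside it.
The front face created by a corner, and the lifts of $G\times Y$, $X\times H$ and $X\times Y$, are denoted by their labels.

\begin{thm}\label{T:ord}\mbox{}
\begin{enumerate}
\item The principal faces of $X\ttimes Y$ correspond to the labels, and faces with incomparable labels are disjoint.
The projections $\pi_X$ and $\pi_Y$ are ordered morphisms:
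\begin{equation}\label{E:pull}
\pi_X^*\rho_G\doteq\prod_H\rho_{G,H},\qquad \pi_Y^*\rho_H\doteq\prod_G\rho_{G,H}.
\end{equation}
\item A b-map $W\to X\times Y$ lifts to a b-map into $X\ttimes Y$ if and only if it pulls $r_G/r_H$ back to a regular function for every corner $(G,H)$.
In particular $X\ttimes Y$ does not depend on the order of the blow-ups.
\item Any two ordered morphisms $f:W\to X$ and $g:W\to Y$ lift to a unique ordered morphism $h:W\to X\ttimes Y$, and $h_\sharp=(f_\sharp,g_\sharp)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Z$ be the result of blowing up an initial segment $D$ of the sequence of corners.
We prove by induction that the hypersurfaces of $Z$ are those labelled by $D$ and by the pairs $(G,Y)$ and $(X,H)$, that \eqref{E:pull} holds on $Z$, and that the criterion in (b), restricted to corners in $D$, characterizes the b-maps which lift to $Z$.
This is clear when $D$ is empty.

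For any corner $(G,H)$, formula \eqref{E:pull} on $Z$ gives
\begin{equation}\label{E:quot}
\frac{r_G}{r_H}\doteq\prod_{G'\succeq G,\ H'\not\succeq H}\rho_{G',H'}\Bigm/\prod_{G''\not\succeq G,\ H''\succeq H}\rho_{G'',H''}.
\end{equation}
If $(G,H)\in D$, the criterion applied to the blow-down map shows that this is regular.
Hence
\begin{equation}\label{E:sep}
(G,H)\in D,\quad H'\not\succeq H,\quad G''\not\succeq G\quad\Longrightarrow\quad (G,H')\cap(G'',H)=\emptyset.
\end{equation}

Now let $(G,H)$ be the next corner, and suppose that a face $(G',H')$ from the numerator of \eqref{E:quot} meets a face $(G'',H'')$ from the denominator.
Then $H'\not\succeq H''$ and $G''\not\succeq G'$, so $(G',H'')\notin D$ by \eqref{E:sep}.
But $(G',H'')\succeq(G,H)$, and all other corners outside $(G,H)$ are in $D$.
Therefore $G'=G$ and $H''=H$.
Projecting to $Y$ shows that $H'$ meets $H$, so $H'\prec H$.
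If $H'\ne Y$, the corner $(G,H')$ would have been blown up before $(G,H)$, which is not allowed.
Thus $H'=Y$, and likewise $G''=X$.

It follows that $r_G/r_H$ is regular away from $K=(G,Y)\cap(X,H)$, and that $r_G/r_H\doteq\rho_{G,Y}/\rho_{X,H}$ near $K$.
Moreover $K$ is the next center, since both $K$ and the lift of $G\times H$ are the closure of $G^\circ\times H^\circ$, which the earlier blow-ups leave untouched.
So (F1) completes the induction.
Two choices of order give spaces whose blow-down maps lift to each other, and this finishes (b).

Suppose two faces with incomparable labels meet.
The labels lie on the same side of $(X,Y)$, and their corresponding entries meet and are thus comparable.
So they have the form $(G,H')$ and $(G'',H)$ with $H'\prec H$ and $G''\prec G$.
This contradicts \eqref{E:sep} and proves (a).

In (c), the lift $h$ exists by (b) and Lemma~\ref{L:scale}, and is unique by density.
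Let $E\in\M_1(W)$ and $(G,H)=(f_\sharp E,g_\sharp E)$.
By \eqref{E:pull}, only the defining functions of $(G,H)$, $(G,Y)$ and $(X,H)$ can pull back to vanish on $E$.
If $G=X$ or $H=Y$, at most one of these faces is a hypersurface, and \eqref{E:pull} gives it exponent $1$.
Otherwise the exponent of $(G,H)$ plus that of either other face is $1$.
The other two are disjoint, so they cannot both contain $h(E)$.
Hence $(G,H)$ has exponent $1$ and the others have exponent $0$.
\end{proof}

\subsection{Merged charts}\label{S:merge}
An \emph{ordered chart} on $U\subset X$ is a coordinate system written as a word
\begin{equation}\label{E:word}
(y_0,x_1,y_1,\dots,x_m,y_m\mid\bar y_n,\bar x_n,\dots,\bar y_1,\bar x_1,\bar y_0).
\end{equation}
Here the $x_i$ and $\bar x_i$ define the lower and upper hypersurfaces meeting $U$, in increasing order from left to right.
The $y_i$ and $\bar y_i$ are possibly empty \emph{blocks} of real coordinates.
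Each principal face meeting $U$ \emph{cuts} the word into a left and a right part: a hypersurface cuts at its defining coordinate, which belongs to neither part, and $X$ cuts at the bar.
We attach the blocks $y_i$ and $\bar y_i$ to the scales
\[
r_i=x_1\cdots x_i,\qquad\bar r_i=\bar x_1\cdots\bar x_i,\qquad r_0=\bar r_0=1.
\]

Take a second ordered chart on $U'\subset Y$, written with primes.
Shuffle the lists $(r_i,y_i)_{i\ge1}$ and $(r_j',y_j')_{j\ge1}$ into one list $(s_k,w_k)_{k\ge1}$, keeping the order within each.
Set
\[
s_0=1,\qquad w_0=(y_0,y_0'),\qquad u_k=s_k/s_{k-1}.
\]
Do the same, with any shuffle, on the upper side.
We call $(w_0,u_1,w_1,\dots\mid\dots,\bar w_1,\bar u_1,\bar w_0)$ a \emph{merge} of the two charts.

\begin{prop}\label{P:merge}
The merges are ordered charts on $X\ttimes Y$, and they cover the preimage of $U\times U'$.
The face defined by $u_k$ is $(G,H)$, where $G=\{x_i=0\}$ if $r_i$ is the first scale of $X$ among $s_k,s_{k+1},\dots$, and $G=X$ if there is none.
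The same rule gives $H$, and applies on the upper side.
Consequently:
\begin{equation}\label{E:cut}
\parbox{0.82\textwidth}{a block lies to the left of the cut $(G,H)$ in the merge if and only if it lies to the left of the cut $G$ or $H$ in its own word.}
\end{equation}
\end{prop}

\begin{proof}
If $r_{i-1}=s_l$ and $r_i=s_k$, then $x_i=u_{l+1}\cdots u_k$, and similarly for the other defining coordinates.
Regard $(u,\bar u,w,\bar w)$ as free variables with $u,\bar u\ge0$, and let $\Omega$ be the open set which these formulas map into $U\times U'$.
Order the faces of $\Omega$ as in the word.
The maps $\Omega\to X$ and $\Omega\to Y$ are then ordered morphisms, acting on faces by the stated rule, so they lift to $\Omega\to X\ttimes Y$ by Theorem~\ref{T:ord}(c).
Conversely, each $u_k$ and $\bar u_k$ is regular on the preimage of $U\times U'$ by Lemma~\ref{L:scale}.
So the merge maps the open set where all of them are finite smoothly to $\Omega$.
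The two maps are mutually inverse on interiors, hence everywhere.

At any point over $U\times U'$, the relation ``$b/a$ is finite'' is a total preorder on the scales of one side, and both lists are sorted for it.
Merging them as sorted lists gives a shuffle for which all $u_k$, respectively all $\bar u_k$, are finite at that point.
\end{proof}

\section{Fibered corners}\label{S:fc}

\begin{defn}[\cite{AM,DLR,KR}]\label{D:fc}
A \emph{manifold with fibered corners} is a compact manifold with ordered corners, with a fiber bundle $\phi_G:G\to B_G$ for each $G\in\M(X)$, such that whenever $G<G'$,
\[
G\cap G'=\phi_{G'}^{-1}(\partial_GB_{G'})\qquad\text{and}\qquad\phi_G=\phi_{GG'}\circ\phi_{G'}\ \text{ on }G\cap G'.
\]
Here $\partial_GB_{G'}$ is a boundary hypersurface of $B_{G'}$, or all of $B_{G'}$ if $G=X$, and $\phi_{GG'}:\partial_GB_{G'}\to B_G$ is a fiber bundle.
A function is \emph{basic} on $G$ if it is constant on the fibers of $\phi_G$.
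\end{defn}

In particular two hypersurfaces are comparable exactly when they meet, and the smaller one has the base of smaller dimension.

\begin{defn}\label{D:cat}
An \emph{object} is a manifold with fibered corners together with a function $v_X\doteq\prod_{G>X}\rho_G$, given up to a positive factor which is basic on every upper hypersurface.
A \emph{morphism} is an ordered morphism $f:W\to X$ such that
\begin{itemize}
\item $\phi_{f_\sharp E}\circ f$ is constant on the fibers of $\phi_E$ for every $E\in\M(W)$, and
\item the smooth function $v_W/f^*v_X$ is basic on every upper hypersurface of $W$.
\end{itemize}
\end{defn}

On an upper hypersurface $E$, either $f_\sharp E=X$ and $v_W/f^*v_X$ vanishes, or $f_\sharp E$ is upper and $f$ pulls its basic functions back to basic functions.
So the second condition is independent of representatives and is preserved by composition.

An ordered chart is \emph{adapted} if, for every cut $G$, the left part restricts on $G$ to the pullback of a chart on $B_G$, and if $v_X=\bar r_n$ when $n\ge1$.
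The right part then restricts to a chart on each fiber.
Every point $p$ has an adapted chart meeting only the hypersurfaces through $p$ (Lemma~\ref{L:adapted}).

\subsection{Bases, fibers and joins}\label{S:join}
The hypersurfaces of $B_G$ correspond to the hypersurfaces $G'<G$ of $X$, and those of a fiber $F_G$ to the hypersurfaces $G'>G$.
We index them accordingly, and index the interiors of $B_G$ and $F_G$ by $\min(G,X)$ and $\max(G,X)$.
The order of $\M(X)$ then gives both spaces ordered corners.

If $G$ is upper let $A=B_G$, and if $G$ is lower let $A=F_G$.
The \emph{cone} $C(A)=A\times[0,\infty)_\tau$ has one more hypersurface, its \emph{end} $\{\tau=0\}$.
We index the end by $G$, so that it is outermost on its side.
Let $A'$ come in the same way from a hypersurface $H$ of $Y$ on the same side.
As in \cite{KR}, the \emph{join} $A\jtimes A'$ is the face $(G,H)$ of $C(A)\ttimes C(A')$.

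This corner may be blown up first, which replaces $[0,\infty)^2$ by $I\times[0,\infty)$, where $I=[0,1]$ has coordinate $\tau'/(\tau+\tau')$.
All later centers are products with the last factor.
Hence $C(A)\ttimes C(A')\cong(A\jtimes A')\times[0,\infty)$, and
\begin{multline}\label{E:join}
A\jtimes A'=\bigl[A\times A'\times I;\ \N(A)\times A'\times\{0\},\ A\times\N(A')\times\{1\},\\
\N(A)\times\N(A')\times I,\ \N'(A)\times\N'(A')\times I\bigr].
\end{multline}
Here $\N$ denotes the hypersurfaces on the side of the ends and $\N'$ those on the other side, and each family is blown up outermost first.

\subsection{The fibrations of the product}\label{S:fibprod}
Let $X$ and $Y$ be objects, and put $t=v_X/v_Y$.
This is regular on $X\ttimes Y$ by Lemma~\ref{L:scale}.
For a label $E=(G,H)$, define $B_E$ and $F_E$ by \eqref{E:table}.
By Theorem~\ref{T:ord}(a), the hypersurfaces of $B_E$ are indexed by the labels $<E$ and those of $F_E$ by the labels $>E$, with $(X,Y)$ omitted in both cases.

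Over $G^\circ\times H^\circ$ at most one blow-up takes place.
So $E^\circ=G^\circ\times H^\circ$, unless $E$ is a corner, in which case there is a further factor $(0,\infty)$ with coordinate $\rho_G/\rho_H$.
For an upper corner we may use $t$ as this coordinate.
In that case we likewise identify $B_E^\circ$ with $B_G^\circ\times B_H^\circ\times(0,\infty)$ by means of $\hat v_G/\hat v_H$, where the function $\hat v_G$ on $C(B_G)$ is $\tau$ times a product of defining functions for the upper hypersurfaces of $B_G$.
Define a surjection $\phi_E:E^\circ\to B_E^\circ$ by
\begin{equation}\label{E:phi}
\phi_E=\begin{cases}
(\phi_G\pi_X,\ \phi_H\pi_Y,\ t)&\text{if $E$ is an upper corner},\\
(\phi_G\pi_X,\ \phi_H\pi_Y)&\text{otherwise}.
\end{cases}
\end{equation}

\begin{thm}\label{T:fib}
Each $\phi_E$ extends to a fiber bundle $E\to B_E$ with fiber $F_E$, and these bundles give $X\ttimes Y$ fibered corners.
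In a merge of adapted charts, $\phi_E$ is the projection onto the left part of the cut $E$.
\end{thm}

\begin{proof}
\emph{Bases.}
Take a merge of adapted charts which meets $E$.
The left parts of the two original words are ordered charts on $B_G$ and $B_H$.
Suppose first that $E$ is not an upper corner.
By \eqref{E:cut}, the left part of the merged word is a merge of these two charts.
(If $E=(G,Y)$ with $G$ upper, all upper blocks left of the cut come from $X$, and the coordinates between them are the original $\bar x_l$.
The case $(X,H)$ is symmetric.)
By Proposition~\ref{P:merge} it is therefore a chart on $B_G\ttimes B_H$, and \eqref{E:phi} is the projection onto it.

Now let $E$ be an upper corner, with $G$, $H$, $E$ defined by $\bar x_i$, $\bar x'_j$, $\bar u_k$.
Append $\xi=\hat v_G/(\bar x_{i+1}\cdots\bar x_n)\doteq\tau$ to the chart on $B_G$.
This gives an ordered chart on $C(B_G)$, whose upper scales $\xi,\ \xi\bar x_{i+1},\ \dots,\ \hat v_G$ we name $\bar r_i,\bar r_{i+1},\dots,\bar r_n$.
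Do the same for $H$.
By \eqref{E:cut}, a merge of these two cone charts is the left part of the merged word followed by $\bar s_k$, and $\bar s_k$ defines the join.
So the left part is a chart on $B_G\jtimes B_H$.
The coordinates of $B_G$ and $B_H$, and the quotient $\bar r_n/\bar r'_{n'}$, are given in terms of it by the same formulas on $E$ as on the join.
This quotient is $t$ on $E$ and $\hat v_G/\hat v_H$ on the join, so \eqref{E:phi} is again the projection.

Thus $\phi_E$ extends smoothly to $E$.
Its image is compact and dense, so it is a fiber bundle by (F2).

\smallskip
\emph{Fibers.}
Let $P$ be the fiber over an interior point of $B_E$, and let $F_G$ and $F_H$ be the fibers over the corresponding interior points of $B_G$ and $B_H$.
By \eqref{E:phi}, $P^\circ=F_G^\circ\times F_H^\circ$, with a further factor $(0,\infty)$ if $E$ is a lower corner.
This identifies $P^\circ$ with $F_E^\circ$, where in the latter case we match $\rho_G/\rho_H$ with $\tau/\tau'$.

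Near a point of $P$, the right parts of the three words are charts on $P$, $F_G$ and $F_H$.
If $E$ is not a lower corner, the first is a merge of the other two by \eqref{E:cut}, just as for the bases.
If $E$ is a lower corner, then $G$, $H$, $E$ are defined by $x_1$, $x_1'$, $u_1$, because we are over interior points of the bases.
Prefix the chart on $F_G$ with $(x_1/\rho_G)|_{F_G}\,\tau$, and do the same for $H$.
A merge of the resulting cone charts is $u_1$, which defines the join, followed by the right part of the merged word.
In all cases the identification of interiors is the identity in these coordinates, so it extends to a local diffeomorphism $P\to F_E$.
A local diffeomorphism of compact manifolds with corners which is bijective on interiors is a diffeomorphism.
By local triviality we have found the fiber over every component of $B_E$.

\smallskip
\emph{Nesting.}
By the rule in Proposition~\ref{P:merge}, each defining coordinate in a left or right part has the same label in the base or fiber as in $X\ttimes Y$.
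Let $E=(G,H)<E'=(G',H')$.
It follows that $E\cap E'=\phi_{E'}^{-1}(\partial_EB_{E'})$, where $\partial_EB_{E'}$ is the hypersurface labelled $E$, or all of $B_{E'}$ if $E=(X,Y)$.
It also follows that $E'$ meets every fiber of $\phi_E$ over $B_E^\circ$, so $\phi_E(E\cap E')=B_E$ by compactness.

We claim that on $E\cap E'$ the map $\phi_E$ is constant on the fibers of $\phi_{E'}$.
By (F3) it suffices to check this on the interior of $E\cap E'$.
There $\phi_E$ takes values in $B_E^\circ$, so by continuity it is given by \eqref{E:phi}.
Now $\phi_{G'}\pi_X$ is constant on the fibers of $\phi_{E'}$, by \eqref{E:phi} and (F3), and $\phi_G$ factors through $\phi_{G'}$ on $G\cap G'$.
The same holds for $H$.
If $E$ is an upper corner then so is $E'$, and $t$ is constant on the fibers of $\phi_{E'}$ for the same reason.
This proves the claim.
The induced surjection $\phi_{EE'}:\partial_EB_{E'}\to B_E$ is locally a coordinate projection, hence a fiber bundle by (F2).
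\end{proof}

This proves parts (a) and (b) of the main theorem.
Part (c) follows by setting $(B_X,F_X)$ equal to $(X,\mathrm{pt})$ or $(\mathrm{pt},X)$, and similarly for $Y$.

\subsection{The universal property}\label{S:univ}

\begin{thm}\label{T:cat}
With the function $v$ defined by $1/v=1/v_X+1/v_Y$, the space $X\ttimes Y$ is the product of $X$ and $Y$ in the category of Definition~\ref{D:cat}.
\end{thm}

\begin{proof}
Let $\mu$, $\alpha$, $\alpha'$ be the products of the defining functions of the upper corners, the upper faces $(G,Y)$, and the upper faces $(X,H)$, respectively.
By \eqref{E:pull}, $v_X\doteq\mu\alpha$ and $v_Y\doteq\mu\alpha'$.
Since $\alpha$ and $\alpha'$ have no common zero, $v\doteq\mu\alpha\alpha'$, and so $X\ttimes Y$ is an object.
The function $t$ is basic on the upper corners by \eqref{E:phi}, and equals $0$ or $\infty$ on each other upper hypersurface.
Hence $v/v_X=1/(1+t)$ and $v/v_Y=t/(1+t)$ are basic on all upper hypersurfaces.
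Together with \eqref{E:phi} and (F3), this shows that the projections are morphisms.

Let $f:W\to X$ and $g:W\to Y$ be morphisms, and let $h$ be their unique ordered lift.
The functions $a=v_W/f^*v_X$ and $b=v_W/g^*v_Y$ are basic on the upper hypersurfaces of $W$, and hence so is $v_W/h^*v=a+b$.
Finally, let $E\in\M(W)$ and $h_\sharp E=(G,H)$.
On $E^\circ$ the components of $\phi_{h_\sharp E}\circ h$ are $\phi_Gf$, $\phi_Hg$ and, for an upper corner, $h^*t=b/a$.
In the last case $E$ is upper and $a,b>0$ on $E^\circ$.
So all components are constant on the fibers of $\phi_E$, and $h$ is a morphism by (F3).
\end{proof}

Since products are unique, the structure on $X\ttimes Y$ is independent of the auxiliary choices.

\section{Geometric structures}\label{S:geom}

An \emph{edge} vector field is a smooth vector field tangent to the fibers of $\phi_G$ along every hypersurface $G$.
On an interior maximal space, a \emph{wedge} vector field is an edge vector field divided by $\prod_G\rho_G$.
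On an interior minimal space, a \emph{QFB} vector field is an edge vector field $V$ with $Vv_X\in v_X^2C^\infty$.
This condition is unchanged, locally or globally, if $v_X$ is multiplied by a positive basic function $a$, because $Va$ vanishes on every hypersurface and so lies in $v_XC^\infty$.

Wedge and QFB vector fields are the sections of vector bundles $\wT X$ and $\phiT X$.
A \emph{wedge} or \emph{QFB metric} is a metric on $X^\circ$ uniformly equivalent to a smooth inner product on the corresponding bundle.
One usually also asks for some regularity at the boundary, such as conormality.
The following frames are triangular modifications of the standard ones \cite{ALMP,CDR,KR}.

\begin{lem}\label{L:frames}
In an adapted chart, $\wT^*X$ and $\phiT^*X$ have the respective frames
\[
dy_0,\ \ dr_i,\ \ r_i\,dy_i\quad(1\le i\le m)\qquad\text{and}\qquad d\bar y_0,\ \ dR_i,\ \ R_i\,d\bar y_i\quad(1\le i\le n),
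\]
where $R_i=1/\bar r_i$.
\end{lem}

\begin{proof}
A smooth field $V$ is edge if and only if, along each hypersurface, it annihilates the defining coordinate and all coordinates to its left.

In the interior maximal case this means $Vy_i\in(r_m/r_i)C^\infty$ and $Vx_i\in(r_m/r_{i-1})C^\infty$.
So a field $V'$ is wedge if and only if all $r_iV'y_i$ and $r_{i-1}V'x_i$ are smooth.
Since $dr_i=r_{i-1}\,dx_i+x_i\,dr_{i-1}$, we may replace the latter functions by the $V'r_i$.

In the interior minimal case the edge condition is $V\bar y_i,\,V\bar x_i\in\bar r_iC^\infty$.
With $a_i=V\bar r_i/\bar r_i$, the condition on $\bar x_i$ reads $a_i-a_{i-1}\in\bar r_{i-1}C^\infty$, and the QFB condition reads $a_n\in\bar r_nC^\infty$.
By downward induction these hold together if and only if $a_i\in\bar r_iC^\infty$ for all $i$.
That is the smoothness of $VR_i=-a_i/\bar r_i$.
\end{proof}

\begin{thm}\label{T:metric}
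For interior maximal, respectively interior minimal, $X$ and $Y$, the splitting of $T(X^\circ\times Y^\circ)$ extends to an isomorphism
\[
\wT(X\ttimes Y)\cong\pi_X^*\wT X\oplus\pi_Y^*\wT Y,\qquad\text{respectively}\qquad\phiT(X\ttimes Y)\cong\pi_X^*\phiT X\oplus\pi_Y^*\phiT Y.
\]
Hence sums of wedge metrics are wedge metrics, and sums of QFB metrics are QFB metrics.
\end{thm}

\begin{proof}
By Theorem~\ref{T:fib}, a merge of adapted charts is adapted, except for the normalization of $v$.
That matters only in the interior minimal case, for a chart meeting the boundary.
There the last scale of the merge is $v_X$ or $v_Y$, say $v_X$.
Then $t$ is finite on the chart, so $v=v_X/(1+t)$ is a positive basic multiple of $v_X$.
Thus Lemma~\ref{L:frames} applies to the merge in both cases.

The scales of the merge, with their attached blocks, are exactly those of the two charts.
So the frame on $X\ttimes Y$ is the union of the frames pulled back from $X$ and $Y$.
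In it the sum of two metrics is block diagonal, with the pulled back matrices as blocks.
Pullback by a b-map preserves uniform bounds, smoothness and conormality.
\end{proof}

\appendix

\section{Adapted coordinates}\label{S:charts}

Adapted coordinates are usually obtained from global collar neighborhoods \cite{AM,DLR,KR}.
A local argument is enough.

\begin{lem}\label{L:adapted}
Every point $p$ of an object $X$ has an adapted chart.
\end{lem}

\begin{proof}
We work with germs at $p$.
Let $G_1<\dots<G_N$ be the principal faces through $p$, including $X$, with fibrations $\phi_j:G_j\to B_j$.

First, a function $w$ which is basic on $G_i$ can be made basic on all $G_j$, $j\ge i$, without changing it on $G_i$.
Indeed, suppose it is basic on $G_i,\dots,G_{j-1}$.
Choose a local section $\sigma$ of $\phi_j$ through $p$, and put $\delta=w\circ\sigma\circ\phi_j-w$ on $G_j$.
For $i\le k<j$, a fiber of $\phi_j$ which meets $G_k$ lies in a fiber of $\phi_k$, so $\delta=0$ on $G_k\cap G_j$.
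If $G_j\ne X$, extend $\delta$ to be independent of the defining coordinate of $G_j$ in any chart.
Then $w+\delta$ is basic on $G_j$ and equals $w$ on $G_i,\dots,G_{j-1}$.
If $w$ defines $G_i$, then so does $w+\delta$: it vanishes on $G_i$, and its restriction $w\circ\sigma\circ\phi_j$ to $G_j$ defines $G_i\cap G_j$.

Now let $Z=\bigcap_jG_j$, and let $Z_j$ be the intersection of the hypersurfaces of $B_j$ through $\phi_j(p)$.
These have no boundary near the points considered.
The $\phi_j$ restrict to submersions $Z\to Z_j$, each of which factors through the next.
So $Z$ has coordinates $(z_1,\dots,z_{N+1})$, in blocks, such that $(z_1,\dots,z_j)$ is pulled back from a chart on $Z_j$.
For $j\le N$, extend $z_j$ from $Z_j$ to $B_j$, pull it back to $G_j$, extend it to $X$, and apply the first step.
Extend $z_{N+1}$ arbitrarily.
Apply the first step also to a defining function of each $G_j\ne X$.
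Insert this function, or the bar if $G_j=X$, between $z_j$ and $z_{j+1}$.

The resulting word consists of defining functions and of coordinates along $Z$, so it is a chart.
Its part to the left of the cut $G_j$ is basic on $G_j$, and descends to a chart on $B_j$ for the same reason.
Finally, if $n\ge1$, multiply $\bar x_1$ by a positive function to arrange $v_X=\bar r_n$.
This is harmless because $\bar x_1$ lies to the left of no cut.
\end{proof}

\section{Equivalence of defining functions}\label{S:bdf}

In \cite[\S4]{KR} an object carries \emph{good} defining functions, meaning that $\rho_G$ is basic on every $G'>G$.
Each is given up to a factor basic on all hypersurfaces.
A morphism must satisfy $f^*\rho_G=a_G\prod_{f_\sharp E=G}\rho_E$ with $a_G$ basic on all hypersurfaces.
We understand a good $\rho_G$ to be basic also on hypersurfaces disjoint from $G$, as it is when constant away from $G$.
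Such a convention cannot be avoided.
If $E_1$ and $E_2$ are disjoint, the maps $\rho_{E_1}$ and $\rho_{E_1}\rho_{E_2}$ to an interior minimal half-line lift to a fibered map into the ordered product only if $\rho_{E_2}$ is basic on $E_1$.

Put $v_X=\prod_{G>X}\rho_G$.
For a morphism in the above sense,
\[
v_W/f^*v_X=\prod_{G>X}a_G^{-1}\prod_{E>W,\ f_\sharp E=X}\rho_E.
\]
On an upper hypersurface $E'$ this vanishes if $f_\sharp E'=X$.
Otherwise no $E$ in the product satisfies $E\ge E'$, so every factor is basic on $E'$.
Thus $f$ is a morphism in our sense, and Theorem~\ref{T:cat} applies to every pair of such maps.

The fibration of an upper corner is defined in \cite{KR} using $r_G/r_H$ in place of $t$.
Since $v_X/r_G$ and $v_Y/r_H$ are basic on $G$ and $H$, it has the same fibers as \eqref{E:phi}.
The following example shows that the classes of the individual $\rho_G$ cannot be retained.

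\begin{ex}\label{X:counter}
Let $X=[0,1]^2$, with $G_1=\{0,1\}\times[0,1]$ fibered over a point and $G_2=[0,1]\times\{0,1\}$ fibered by the identity.
Let $Y=[0,1]$, with $H=\{0,1\}$ fibered over a point.
Make both interior minimal.
The face $E=(G_1,Y)$ of $X\ttimes Y$ is a surface fibered over a point.

Take any good defining functions on $X\ttimes Y$ for which the projections are morphisms in the sense of \cite{KR}.
Choose a smooth $b>0$ which is nonconstant on $E$ and equal to $1$ on all other hypersurfaces.
Multiply $\rho_{G_1,Y}$ and $\rho_{G_2,H}$ by $b$, and divide $\rho_{G_1,H}$ and $\rho_{G_2,Y}$ by $b$.
The new functions are good, since all four labels are $\ge E$.
The products in \eqref{E:pull} are unchanged, so the projections from the modified object are still morphisms.
The only map to the original object which commutes with the projections is the identity.
It is not a morphism in the sense of \cite{KR}, because $b$ is not basic on $E$.
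So no choice of individual classes gives $X\ttimes Y$ the universal property.
The product of all the defining functions, however, is the same for both objects, and Definition~\ref{D:cat} identifies them.
\end{ex}

\begin{thebibliography}{10}

\bibitem{ALMP}
P.~Albin, \'E.~Leichtnam, R.~Mazzeo, and P.~Piazza, \emph{The signature package on Witt spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{45} (2012), 241--310.

\bibitem{AM}
P.~Albin and R.~Melrose, \emph{Resolution of smooth group actions}, Spectral theory and geometric analysis, Contemp. Math., vol.~535, Amer. Math. Soc., 2011, pp.~1--26.

\bibitem{AMN}
B.~Ammann, J.~Mougel, and V.~Nistor, \emph{A comparison of the Georgescu and Vasy spaces associated to the $N$-body problems and applications}, arXiv:1910.10656.

\bibitem{CDR}
R.~Conlon, A.~Degeratu, and F.~Rochon, \emph{Quasi-asymptotically conical Calabi--Yau manifolds}, Geom. Topol. \textbf{23} (2019), 29--100.

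\bibitem{DLR}
C.~Debord, J.-M.~Lescure, and F.~Rochon, \emph{Pseudodifferential operators on manifolds with fibred corners}, Ann. Inst. Fourier (Grenoble) \textbf{65} (2015), 1799--1880.

\bibitem{EM}
S.~Eilenberg and S.~Mac~Lane, \emph{On the groups $H(\Pi,n)$, I}, Ann. of Math. (2) \textbf{58} (1953), 55--106.

\bibitem{Go}
R.~A. Goward, Jr., \emph{A simple algorithm for principalization of monomial ideals}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4805--4812.

\bibitem{KM}
C.~Kottke and R.~B. Melrose, \emph{Generalized blow-up of corners and fiber products}, Trans. Amer. Math. Soc. \textbf{367} (2015), 651--705.

\bibitem{KRq}
C.~Kottke and F.~Rochon, \emph{Quasi-fibered boundary pseudodifferential operators}, arXiv:2103.16650.

\bibitem{KR}
C.~Kottke and F.~Rochon, \emph{Products of manifolds with fibered corners}, arXiv:2206.07262 (2022). All references are to the arXiv text.

\end{thebibliography}

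\end{document}
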